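\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tilO}{\tilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bch}{\operatorname{bch}}
\newcommand{\st}[2]{(#1\!\frown\!#2)}

\begin{document}

\title{Computing finite type invariants from a triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a three-dimensional algorithm for finite type knot invariants. If a knot is an edge path in a triangulation of $S^3$ with $t$ tetrahedra, then every invariant of type $k$ can be computed in time $t^{k/3+o(k)}$, and in time $\tilO(t)$ when the triangulation has bounded treewidth. The crossing number of such a knot can be exponential in $t$, so this is an exponential saving over any algorithm that draws a diagram. The algorithm evaluates a local formula, which writes the Kontsevich integral as a formal Gaussian integral with boundedly many variables per tetrahedron. We also show that all finite type invariants of homology $3$-spheres can be computed in polynomial time from a triangulation.
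\end{abstract}

\maketitle

\section{Introduction}

Extend a $\Q$-valued knot invariant $\zeta$ to singular knots by letting a double point stand for a positive crossing minus a negative one. Then $\zeta$ is of \emph{finite type $k$} if it is zero on all knots with more than $k$ double points \cite{BN95}. The Taylor coefficients of the Jones and HOMFLY-PT polynomials, and of the other quantum invariants, are of finite type. Although the Jones polynomial is $\#P$-hard \cite{JVW}, each finite type invariant can be computed in polynomial time from a knot diagram \cite{BNpoly}.

D.~Bar-Natan, I.~Bar-Natan, Halacheva and Scherich asked whether one can do better by working in three dimensions. In \cite{Yarn} they computed type $k$ invariants in time $\tilO(V^k)$ for a knot in a grid of volume $V$. In \cite{BBHS} they found a two-dimensional algorithm that takes time $\tilO(n^{\lceil k/2\rceil})$ on a diagram with $n$ crossings. A grid knot has a diagram with $O(V^{4/3})$ crossings, so the second algorithm overtook the first. Both count subdiagrams of a projection. Here we give an algorithm that never forms a projection.

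A \emph{triangulated knot of size $t$} is an oriented $3$-sphere, given as $t$ tetrahedra with faces glued in pairs, together with an oriented simple closed edge path $K$. We count bit operations. The invariant is fixed, so constants may depend on it, and $\tilO$ hides powers of the logarithm.

\vspace{.2cm}
\noindent\textbf{Main Theorem.} \textit{Finite type invariants of type $k$ can be computed on a triangulated knot of size $t$ in time $\tilO(t^{e(k)})$, where $e(k)=k/3+o(k)$.}
\vspace{.2cm}

This input model contains the earlier ones. A diagram gives $t=O(n)$ \cite{HLP}, and a grid knot gives $t=O(V)$. A triangulated knot exterior with a meridian marked as an edge path can also be used: cone off the meridian and then the remaining sphere. For large $k$ the exponent is below those of \cite{Yarn,BBHS}, but the main gain is that $t$ can be logarithmic in $n$ and $V$.

For example, let $p,q$ be the $j$th and $(j+1)$st Fibonacci numbers. Layering $j+O(1)$ tetrahedra on each side of a one-vertex Heegaard torus gives a triangulation of $S^3$ in which the $(p,q)$ torus knot is an edge. The type $2$ invariant $v_2$ takes the value $(p^2-1)(q^2-1)/24$ on this knot, and is $O(n^2)$ on an $n$-crossing diagram. So all diagrams and all grid presentations of the knot have size exponential in $t$. The problem of recovering a diagram from a triangulation is studied in \cite{DOR}.

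The dual graphs of these triangulations have bounded treewidth. In that case the exponent does not grow with $k$ at all.

\vspace{.2cm}
\noindent\textbf{Width-Aware Version of the Main Theorem.} \textit{For any fixed $k$ and $w$, finite type invariants of type $k$ can be computed in time $\tilO(t)$ on triangulated knots of size $t$ whose dual graph has treewidth at most $w$.}
\vspace{.2cm}

This is optimal up to logarithms, since in the example the answer has order $t$ digits. Our methods also apply to closed manifolds.

\vspace{.2cm}
\noindent\textbf{Version for Homology Spheres.} \textit{The LMO invariant of a rational homology sphere can be computed up to degree $k$, from a triangulation with $t$ tetrahedra, in time $t^{O(k)}$. In particular, every $\Q$-valued finite type invariant of integral homology spheres can be computed in polynomial time.}
\vspace{.2cm}

A reader who wants only the formula should turn to Equations (\ref{eq:action}) and (\ref{eq:local}). They express the Kontsevich integral as a sum of Feynman diagrams whose vertices sit in the tetrahedra, and whose propagator is the inverse of a sparse matrix of order $O(t)$. To prove them, we present the knot by surgery on a link that is local except for one large braid. The result of the surgery does not depend on the braid. Since pure braids are Zariski dense in the group where their Kontsevich integrals live, the braid can be deleted from the formula.

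The link we use is Roberts' chain-mail \cite{Rob}. Barrett, Faria Martins and Garc\'ia-Islas \cite{BFG} added knots to it to obtain state sums, with exponentially many terms, at roots of unity. The integration theory is that of Bar-Natan, Garoufalidis, Rozansky and Thurston \cite{BGRT}, and joining strands by Gaussian kernels is also the method of Bar-Natan and van der Veen \cite{BV}. Lescop \cite{Les} gave a formula on Heegaard diagrams for the degree one invariant of homology spheres. Dimofte and Garoufalidis \cite{DG} gave Feynman sums on ideal triangulations, for the expansion at the hyperbolic structure. Algorithms for quantum invariants in bounded width appear in \cite{BMS,Mar}, and the width of cubic graphs is used for pattern counting in \cite{BKM}.

Costantino and Thurston \cite{CT} showed that $3$-manifolds have surgery descriptions of polynomial size. Section \ref{sec:closed} is based on their idea, which goes back to Hatcher and Thurston \cite{HT}. That route would also give polynomial time for knots, with a larger exponent, although we have not found this stated. The exponent $k/3$ and the width-aware version depend on the local formula.

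\section{Background}

\subsection{Heegaard surfaces}\label{sec:heeg}

Let $\Sigma$ be a closed connected oriented surface. A \emph{system} on $\Sigma$ is a finite set $\gamma$ of disjoint simple closed curves whose complementary regions are all planar. It is a \emph{cut system} if there is only one region. Attaching $2$-handles along $\gamma$ and capping the resulting spheres gives a handlebody $H_\gamma$ bounded by $\Sigma$. A curve disjoint from $\gamma$ bounds a disk in $H_\gamma$, so enlarging a system does not change $H_\gamma$. Curves on a surface in a $3$-manifold will always carry the surface framing. We use the following standard fact.

\begin{lem}\label{lem:cut}
Let $A\cup_\Sigma B$ be a closed oriented $3$-manifold, and let $\gamma$ be a cut system on $\Sigma$. Surgery on $\gamma$ gives $(A\cup_\Sigma H_\gamma)\,\#\,(H_\gamma\cup_\Sigma B)$, with the interior of $A$ included in the first summand in the evident way.
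\end{lem}

\begin{proof}
The surgery amounts to cutting along $\Sigma$, attaching $2$-handles along $\gamma$ to both sides, and gluing the two new boundaries. These boundaries are spheres.
\end{proof}

Now let a closed connected oriented $3$-manifold $M$ be triangulated with $t$ tetrahedra. Let $H$ be a regular neighbourhood of the dual graph, and let $\Sigma=\partial H$. Each triangle meets $\Sigma$ in a curve, and these curves form a system $\alpha$. Each edge is encircled by a curve of $\Sigma$, and these curves form a system $\beta$. We have $H=H_\alpha$ and $M=H_\alpha\cup_\Sigma H_\beta$. The $\beta$-curves of the edges outside a spanning tree of the $1$-skeleton form a cut system $\beta_0$.

Inside one tetrahedron, $\Sigma$ is a four-holed sphere. It is cut by six arcs of $\beta$ into four hexagons, one at each corner. Thus $\alpha\cup\beta$ is a $4$-valent graph on $\Sigma$ with hexagonal faces, having $6t$ edges in $\alpha$ and $6t$ edges in $\beta$.

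\subsection{The Kontsevich integral}

For a finite set $X$ of \emph{colours}, let $\cA(\uparrow_X)$ be the space of Jacobi diagrams on oriented intervals labelled by $X$. Let $\cB(X)$ be the space of uni-trivalent diagrams, modulo AS and IHX, whose univalent vertices (\emph{legs}) are coloured by $X$. In $\cB(X)$ we allow components without legs, and the product is disjoint union. Both spaces are completed by the degree, which is half the number of vertices. The \emph{strut} $\st xy$ is a single edge with legs $x$ and $y$.

Symmetrization $\chi$ identifies $\cA(\uparrow_X)$ with the span of the diagrams in $\cB(X)$ that have no legless component \cite{BN95}. If $G\in\cA(\uparrow_X)$ is group-like, then $\ell(G):=\log\chi^{-1}G$ is a series of connected diagrams.

Let $m^{ab}_c$ be the operation that joins the end of interval $a$ to the start of interval $b$ and calls the result $c$. It preserves group-like elements. Write the Baker--Campbell--Hausdorff series as a sum of trees with leaves coloured $a^*,b^*$ and root coloured $c$,
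\[
\bch(a^*,b^*;c)=\st{a^*}{c}+\st{b^*}{c}+(\text{trees with trivalent vertices}).
\]
Then by \cite[Part II, \S5]{BGRT},
\begin{equation}\label{eq:stitch}
\chi^{-1}m^{ab}_c(G)=\big\langle \exp\bch(a^*,b^*;c),\ \chi^{-1}G\big\rangle ,
\end{equation}
where the bracket sums all ways of gluing all $a$-legs to all $a^*$-legs and all $b$-legs to all $b^*$-legs.

Let $Z$ be the Kontsevich integral of parenthesized framed oriented tangles, built from a rational horizontal Drinfeld associator \cite{LM,Oht}. Let $\nu$ be its value on the unknot. We need three standard properties.

\begin{enumerate}
\item[(Z1)] $Z$ respects composition and side-by-side juxtaposition. It is computed from crossings, cups, caps and rebracketings, each of which has a group-like value.
\item[(Z2)] Let $\cP$ be the exponential of the completed graded Lie algebra generated by the horizontal chords $h_{ij}$ on $m$ strands. The value of a parenthesized $m$-strand braid $\rho$ is its permutation composed with an element $g_\rho\in\cP$. The standard pure braid generator $A_{ij}$ has $\log g_{A_{ij}}=h_{ij}+(\text{higher degree})$. If the strands of $\rho$ are replaced by parenthesized bunches of parallel oriented strands, then $g_\rho$ is replaced by its cabling.
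\item[(Z3)] Every type $k$ invariant of oriented knots is a linear function of the part of $Z(K)$ of degree at most $k$. This function does not depend on the framing of $K$.
\end{enumerate}

\subsection{Formal Gaussian integration}\label{sec:gauss}

Let $S$ be a series of connected diagrams, and let $I$ be a set of colours. Write
\[
S=\frac12\sum_{i,j\in I}Q_{ij}\st ij+R,
\]
where $Q$ is symmetric and $R$ contains no strut with both colours in $I$. We call $Q$ the \emph{strut matrix} of $S$ on $I$. If $Q$ is invertible, then $\int e^S\,dI$ is the sum of all ways of gluing the $I$-coloured legs of $e^R$ in pairs, a pair with colours $i,j$ having weight $-(Q^{-1})_{ij}$. Its logarithm is the same sum restricted to connected results.

Each diagram of $R$ has a vertex that survives the gluing. Also, a connected diagram with $p$ trivalent vertices has at most $p+2$ legs. So the part of the integral of degree at most $k$ is a polynomial in the entries of $Q^{-1}$ and the coefficients of $R$ of degree at most $2k+1$.

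Integrals can be iterated \cite[Part II, \S2]{BGRT}. Suppose that $I=I_1\sqcup I_2$ and that the block of $Q$ on $I_1$ is invertible. Then the strut matrix of $\log\int e^S dI_1$ on $I_2$ is the Schur complement of that block. If this is invertible too, then so is $Q$, and
\begin{equation}\label{eq:fubini}
\int\Big(\int e^S\,dI_1\Big)dI_2=\int e^S\,dI .
\end{equation}

\begin{thm}[\cite{LMO,BGRT}; for this form see {\cite[\S2]{BL}} and {\cite[\S3]{CHM}}]\label{thm:aarhus}
Let $L\cup K\subset S^3$ be a framed oriented link, where $K$ is a knot or is empty. Suppose that surgery on $L$ gives a rational homology sphere $M$. Colour the components of $L$ by $X$, and colour $K$ by $\kappa$. Let $G\in\cA(\uparrow_{X\cup\{\kappa\}})$ be any group-like element whose closure is $Z(L\cup K)$ with a copy of $\nu$ inserted on each component of $L$.

Then the strut matrix of $\ell(G)$ on $X$ is the linking matrix of $L$. If it has $s_+$ positive and $s_-$ negative eigenvalues, then
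\[
Z(M,K):=U_+^{-s_+}U_-^{-s_-}\int \chi^{-1}G\;dX
\]
depends only on the oriented manifold $M$ and the framed oriented knot $K\subset M$. Here $U_\pm$ are fixed series of legless diagrams with constant term $1$.
\end{thm}

Taking $L$ empty shows that $Z(S^3,K)=\chi^{-1}Z(K)$. The series $Z(M,\emptyset)$ is the LMO invariant, in the normalization of \cite{BGRT}. By Le's theorem \cite{Le}, every $\Q$-valued finite type invariant of integral homology spheres is a linear function of one of its truncations.

\section{Computational Preliminaries: Evaluating local Gaussian integrals}

This section does not involve knots. Fix a finite list of series of connected diagrams, each with rational coefficients and finitely many colours. A \emph{local action of size $N$} is a sum $S=S_1+\dots+S_N$ with two properties. Each \emph{term} $S_s$ is a member of the list with its colours renamed, and each colour is used by at most two terms. The \emph{graph} of the action has the terms as vertices, two being adjacent if they share a colour. This graph has bounded degree. Let $I$ be the set of all colours other than $\kappa$.

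Let $\tau(k)$ be the largest treewidth of a graph with at most $2k$ vertices and maximum degree $3$, and put
\[
e(k)=\max\{4,\ \tau(k)+2\}.
\]
Fomin and H{\o}ie \cite{FH} proved that graphs with $v$ vertices and maximum degree $3$ have pathwidth at most $v/6+o(v)$. Hence $e(k)\le k/3+o(k)$.

\begin{prop}\label{prop:eval}
Fix the list and $k$. Let $S$ be a local action of size $N$ whose strut matrix $Q$ on $I$ is invertible. The part of $\log\int e^S dI$ of degree at most $k$ can be computed
\begin{enumerate}
\item[(a)] in time $\tilO(N^{e(k)})$;
\item[(b)] in time $\tilO(N)$, if the graph of $S$ has bounded treewidth.
\end{enumerate}
\end{prop}

\begin{proof}
Write each member of the list, up to degree $2k+1$, as a linear combination of diagrams. This writes the relevant part of $R$ as a sum of $O(N)$ \emph{monomials}. A monomial $p$ is a coefficient $w(p)$ times a connected coloured diagram, and it belongs to one term $S_s$. Its \emph{shape} is that diagram with the colours in $I$ erased, and we call the uncoloured legs \emph{internal}. Fix one representative of each shape, and identify every monomial with the representative of its shape.

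A \emph{Feynman graph} $F$ is a sequence of shapes $D_1,\dots,D_r$, called its nodes, together with a perfect matching of their internal legs, called its edges. We require the glued diagram $D(F)$ to be connected and of degree at most $k$. Then $r\le 2k$, so the number of Feynman graphs is bounded. By the definition of the integral, up to degree $k$ we have
\begin{equation}\label{eq:feynman}
\log\int e^S dI=\sum_F\frac{c(F)}{r!}\,D(F),\qquad
c(F)=\sum_{p_1,\dots,p_r}\ \prod_{a=1}^r w(p_a)\prod_{\{h,h'\}}(-Q^{-1})_{i(h),\,i(h')}.
\end{equation}
Here $p_a$ runs over the monomials of shape $D_a$, the last product is over the edges of $F$, and $i(h)$ is the colour that the leg $h$ has in its monomial. It remains to compute each $c(F)$.

(a) After clearing a fixed denominator, $Q$ is an integer matrix of order $O(N)$. Its entries are bounded, and each row has boundedly many non-zero entries. By Hadamard's inequality its minors have $O(N)$ bits. Fraction-free elimination therefore finds its determinant and adjugate in time $\tilO(N^4)$.

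The graph formed by the nodes and edges of $F$ is obtained from $D(F)$ by contracting connected subgraphs, so its treewidth is at most $\tau(k)$. Every factor in $c(F)$ depends on one $p_a$ or on two adjacent ones. Work up a tree decomposition of $F$, keeping at each bag a table of partial sums indexed by the choices of $p_a$ for the nodes in that bag. With the adjugate in place of $Q^{-1}$, this takes $O(N^{\tau(k)+1})$ operations on integers with $O(N)$ bits. We then divide by the appropriate power of the determinant.

(b) Here we avoid writing down $Q^{-1}$. For anticommuting variables $\psi_i,\bar\psi_i$ with $i\in I$, the Berezin integral satisfies
\[
\int e^{-\bar\psi Q\psi}=\det Q,\qquad \int e^{-\bar\psi Q\psi}\,\psi_i\bar\psi_j=\det Q\cdot(Q^{-1})_{ij}.
\]
Take a separate copy $\psi^\epsilon,\bar\psi^\epsilon$ of these variables for each edge $\epsilon$ of $F$. When coloured $i$, let one leg of $\epsilon$ stand for $\psi^\epsilon_i$ and the other for $\bar\psi^\epsilon_i$.

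For a node $a$ and a term $S_s$, let $O_{a,s}$ be the following sum over the monomials $p$ of $S_s$ of shape $D_a$: each contributes $w(p)$ times the product of the variables of its internal legs, taken in a fixed order. Adjoin a variable $\eta_a$ with $\eta_a^2=0$, whose parity is that of the number of internal legs of $D_a$. Let $Q_s$ be the contribution of $S_s$ to $Q$, and put
\[
f_s=\prod_\epsilon e^{-\bar\psi^\epsilon Q_s\psi^\epsilon}\ \prod_{a=1}^r(1+\eta_aO_{a,s}).
\]
The $f_s$ are even, and $\prod_s(1+\eta_aO_{a,s})=1+\eta_a\sum_sO_{a,s}$. So if $F$ has $E$ edges, the coefficient of $\eta_1\cdots\eta_r$ in $\int\prod_sf_s$ is $\pm(\det Q)^{E}c(F)$, with a sign that depends only on $F$.

In time $\tilO(N)$ we can find a rooted binary tree decomposition of the graph of $S$ with bounded width and depth $O(\log N)$ \cite{BH}. Assign each term to the highest bag that contains it. The terms assigned within a subtree share only boundedly many colours with the other terms, because any other term adjacent to one of them lies in the top bag of the subtree.

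For each subtree, starting from the leaves, compute the product of its $f_s$ and integrate out the pairs $\psi^\epsilon_i,\bar\psi^\epsilon_i$ whose colour is not used outside it. The result lies in an algebra of bounded dimension. Clear a fixed denominator from each $f_s$. The sum of the absolute values of the coefficients is submultiplicative, and integration does not increase it. So a subtree with $N'$ terms has coefficients with $O(N')$ bits. With fast integer multiplication, each level of the tree takes time $\tilO(N)$. The same procedure, with one copy of the variables and no nodes, computes $\det Q$.
\end{proof}

\section{Main Result}\label{sec:main}

We first convert a triangulated knot into a surgery presentation inside a handlebody. We then show that such a presentation gives a local action, to which Proposition \ref{prop:eval} applies.

\subsection{Handle diagrams}

Let $\Gamma$ be a connected graph, with loops and multiple edges allowed. A \emph{handle diagram} on $\Gamma$ assigns to each vertex $v$ an oriented tangle diagram $T_v$ in a box, with the blackboard framing. The endpoints of $T_v$ all lie on the top of the box. They are divided into consecutive, possibly empty, \emph{bunches}, one for each half-edge at $v$. We require that the two bunches of each edge can be joined by nested caps, respecting orientations.

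For each edge, attach to the boxes a $1$-handle that carries these caps as a flat band of parallel strands. This gives an abstract oriented handlebody $H$ containing a framed oriented link. At most one component is designated as the knot $K$, and the others form a link $L$. The diagram \emph{presents} the pair $(M,K)$, where $M$ is obtained by surgery on $L$ in the double $DH=H\cup_{\partial H}\overline H$.

\begin{lem}\label{lem:handle}
There is a finite list of tangles from which the following handle diagrams can be built, in nearly linear time.
\begin{enumerate}
\item[(a)] Given a triangulated knot $K$, a handle diagram on the dual graph that presents $(S^3,K)$, for some framing of $K$.
\item[(b)] Given a connected link diagram with $n\ge1$ crossings and the blackboard framing, a handle diagram with $n$ vertices that presents the result of surgery on the link.
\end{enumerate}
\end{lem}

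\begin{proof}
(a) Use the notation of Section \ref{sec:heeg}. We first move $K$ onto $\Sigma$. For each edge of $K$, choose one arc of its $\beta$-curve. The two hexagons beside this arc lie at the two ends of the edge. At each vertex of $K$ we have now chosen two hexagons, possibly equal. Join them by a simple path of hexagons at that vertex, crossing only arcs of $\alpha$. This is possible because the link of the vertex is connected.

We obtain a simple closed curve on $\Sigma$ that meets each hexagon in at most one arc. The disks bounded by $\beta$ cut $H_\beta$ into balls, one around each vertex. The balls at the vertices of $K$, glued along the disks of the edges of $K$, form a solid torus with core $K$. Our curve lies on its boundary and crosses a meridian once, so it is isotopic to $K$.

Push this curve into $H$. Let $L$ be $\beta_0$, oriented arbitrarily and pushed less far into $H$. By Lemma \ref{lem:cut}, surgery on $L$ in $DH$ gives
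\[
(H\cup H_\beta)\,\#\,(H_\beta\cup\overline H)=S^3\,\#\,\overline{S^3},
\]
with $K$ in the first summand. This pair is $(S^3,K)$.

The link $L\cup K$ crosses each triangle in at most six points. Order the vertices of each triangle, and use this order to arrange the points, with their framings, along a segment in a standard way. A tetrahedron, together with its part of the link and its four segments, is then one of finitely many models. Fix a tangle diagram for each model.

(b) Let $H$ be a regular neighbourhood of the projection graph in $S^3$. The boundaries of all faces but one give a cut system $\beta_0$ with $H\cup H_{\beta_0}=S^3$. Let $L$ be the given link together with $\beta_0$. As in (a), surgery on $\beta_0$ turns $DH$ into $S^3$ and leaves the given link in place. Each box contains one crossing and at most four arcs of $\beta_0$.
\end{proof}

\subsection{The local formula}

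Fix a handle diagram and a spanning tree of $\Gamma$. For each edge $e$, let $T_e$ be the tangle of nested caps joining its two bunches. If $e$ is not in the tree, add to $T_e$ a $0$-framed circle around one of the bunches. We call the tangles $T_v$ and $T_e$ the \emph{pieces}. Bracket each bunch from the left, and bracket the bunches of each piece from the left.

For each piece $T$, compute $Z(T)$ as in (Z1), but leave every closed component cut open at one point. This gives a group-like element $Z_T$ on a union of intervals, which we call \emph{arcs}. Give all the arcs of all the pieces different colours.

Let $X$ be the set consisting of the components of $L$ and the added circles. For each component in $X\cup\{\kappa\}$, list its arcs in order, starting with any one of them. For a component in $X$, append one further arc, which carries $\nu$. Call the resulting list $a_1,\dots,a_r$. Put $c_1=a_1$, and take new colours $c_2,\dots,c_r$, where $c_r$ is the name of the component itself. The \emph{action} of the handle diagram is
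\begin{equation}\label{eq:action}
\begin{split}
S={}&\sum_{\text{pieces }T}\ell(Z_T)\ +\sum_{x\in X}\ell(\nu)\\
&+\sum_{\text{components}}\ \sum_{j=2}^{r}\Big(\bch(c_{j-1}^*,a_j^*;c_j)-\st{c_{j-1}^*}{c_{j-1}}-\st{a_j^*}{a_j}\Big).
\end{split}
\end{equation}
Each $\ell(\nu)$ is coloured by its own arc. We call the summands in the second line \emph{stitches}.

To compare $S$ with an actual link, place the tangles $T_v$ side by side at the bottom of a picture and the tangles $T_e$ side by side at the top. Bracket both rows in any fixed way. Let $m$ be the number of half-edges. Call a parenthesized $m$-strand braid $\rho$ \emph{admissible} if it takes each half-edge from its position at the bottom to its position at the top. Joining the two rows by the cabling of $\rho$ gives a link $L_\rho\cup K_\rho\subset S^3$, where the components of $L_\rho$ are indexed by $X$.

\begin{thm}\label{thm:local}
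Suppose that a handle diagram presents $(M,K)$, where $M$ is a rational homology sphere. Let $I$ be the set of all colours of its action $S$ other than $\kappa$. Then the strut matrix of $S$ on $I$ is invertible, and
\begin{equation}\label{eq:local}
Z(M,K)=U_+^{-s_+}U_-^{-s_-}\int e^{S}\,dI .
\end{equation}
Here $s_\pm$ are the numbers of positive and negative eigenvalues of the linking matrix of $L_\rho$, for any admissible $\rho$.
\end{thm}

\begin{proof}
\emph{Step 1: every admissible braid presents the same pair.}
The boxes, the thickened braid and the thickened caps form an embedded copy of $H$ in $S^3$. The added circles are parallel to a cut system of meridians of $H$. Apply Lemma \ref{lem:cut} with $A=H$ and $B$ its exterior. It shows that surgery on the added circles gives $DH\,\#\,S^3$, with $H$ as the first half of the double. So for every admissible $\rho$, surgery on $L_\rho$ turns $(S^3,K_\rho)$ into $(M,K)$, with the same framing of $K$.

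\emph{Step 2: the braid can be deleted.}
For any $g\in\cP$, define $G(g)\in\cA(\uparrow_{X\cup\{\kappa\}})$ as follows. Take the elements $Z_T$, the cabling of $g$, and the copies of $\nu$. Join all their intervals in the order in which they occur along the components, beginning each component with its arc $a_1$. This order uses only the common permutation of the admissible braids.

The element $G(g)$ is group-like. Let $\Lambda(g)$ be the strut matrix of $\ell(G(g))$ on $X$. By (Z1) and (Z2), $G(g_\rho)$ satisfies the hypothesis of Theorem \ref{thm:aarhus} for the link $L_\rho\cup K_\rho$.

Fix a degree $k$. Let $\cP'$ be the quotient of $\cP$ by the terms of degree greater than $2k+1$, taken with real coefficients. It is a unipotent algebraic group, and the logarithm identifies it with a finite-dimensional vector space. The coefficients of $\ell(G(g))$ of degree at most $2k+1$ are polynomial functions on $\cP'$.

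We claim that the elements $g_\rho$, for $\rho$ admissible, are Zariski dense in $\cP'$. They form a coset of the image of the pure braid group. The Zariski closure of that image is a closed subgroup, and its Lie algebra contains every $\log g_{A_{ij}}$. By (Z2) these elements span the abelianization of the nilpotent Lie algebra of $\cP'$, so they generate it. This proves the claim.

By Step 1, $(\det\Lambda(g))^2=|H_1(M;\Z)|^2$ on this dense set, and hence on all of $\cP'$. As $\cP'$ is connected, $\det\Lambda(g)$ is a non-zero constant, and the numbers $s_\pm$ of positive and negative eigenvalues of $\Lambda(g)$ are constant. In particular the entries of $\Lambda(g)^{-1}$ are polynomials.

By Section \ref{sec:gauss}, the part of $\int\chi^{-1}G(g)\,dX$ of degree at most $k$ is therefore a polynomial function on $\cP'$. By Step 1 and Theorem \ref{thm:aarhus} it is constant on the dense set, so it is constant. Since $k$ was arbitrary, setting $g=1$ gives
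\begin{equation}\label{eq:virtual}
Z(M,K)=U_+^{-s_+}U_-^{-s_-}\int\chi^{-1}G(1)\,dX .
\end{equation}

\emph{Step 3: joining arcs is an integration.}
The element $G(1)$ is obtained from the $Z_T$ and the copies of $\nu$ by the operations $m^{c_{j-1}a_j}_{c_j}$. Let $Y=I\setminus X$. This set consists of pairs $y,y^*$, one pair for each interval $y$ that is consumed by one of these operations.

Let $S'$ be $S$ without the summands $-\st{y^*}{y}$. By repeated use of (\ref{eq:stitch}), $\chi^{-1}G(1)$ is the sum of all ways of gluing, in $e^{S'}$, all $y$-legs to all $y^*$-legs, for every pair.

Consider a chain of struts of $S'$ glued end to end. A strut of $S'$ either has two unstarred ends, or is a strut $\st{y^*}{c}$ in which the interval $c$ is created later than $y$. No strut has two starred ends. So a chain contains at most one strut of the first kind, and it moves to strictly later intervals as it leaves that strut. A chain with no such strut moves to strictly later intervals in one direction. Thus chains cannot close up, and their length is bounded.

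Let $C$ be the strut matrix of $S'$ on $Y$, and let $J$ be the permutation matrix that exchanges each $y$ with $y^*$. The bound on chains says that $JC$ is nilpotent. The strut matrix of $S$ on $Y$ is $C-J$. It is invertible, and
\[
-(C-J)^{-1}=J+JCJ+JCJCJ+\cdots .
\]
The right side is the total weight of all chains of struts with colours in $Y$ that join two given legs. Hence $\chi^{-1}G(1)=\int e^S\,dY$. Since $\Lambda(1)$ is invertible, the theorem follows from (\ref{eq:fubini}) and (\ref{eq:virtual}).
\end{proof}

\begin{lem}\label{lem:size}
For handle diagrams whose tangles come from a fixed finite list, $S$ is a local action of size $O(|V(\Gamma)|)$, and it can be written down in nearly linear time. If $\Gamma$ has bounded treewidth, so does the graph of $S$.
\end{lem}

\begin{proof}
Take the terms to be the $\ell(Z_T)$, the $\ell(\nu)$ and the stitches. Up to renaming colours there are finitely many of these. An unstarred colour is used only by the term that creates it and the stitch that consumes it. A starred colour is used by one stitch.

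The pieces are the vertices of the graph $\Gamma'$ obtained by subdividing each edge of $\Gamma$ once. Place $\ell(Z_T)$ at $T$, and place the $j$th stitch of a component at the piece containing $a_j$. Place $\ell(\nu)$ and its stitch at the piece containing the preceding arc. Each vertex of $\Gamma'$ receives boundedly many terms, and terms that share a colour are placed at equal or adjacent vertices. So a tree decomposition of $\Gamma'$ gives one for the graph of $S$, with bags larger by a bounded factor.
\end{proof}

\subsection{Proof of the Main Theorem}\leavevmode

\vspace{.2cm}
\noindent\textbf{Main Theorem.} \textit{Finite type invariants of type $k$ can be computed on a triangulated knot of size $t$ in time $\tilO(t^{e(k)})$. If the dual graph has bounded treewidth, they can be computed in time $\tilO(t)$.}
\vspace{.2cm}

\begin{proof}
By (Z3) it is enough to compute $Z(K)$ up to degree $k$, for any one framing. Lemma \ref{lem:handle}(a) gives a handle diagram on the dual graph that presents $(S^3,K)$. By Lemma \ref{lem:size}, its action $S$ is local of size $O(t)$.

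The series $U_\pm$ have no legs, while every diagram in $\log\chi^{-1}Z(K)$ has a leg. So (\ref{eq:local}) and (\ref{eq:feynman}) give, up to degree $k$,
\[
Z(K)=\chi\exp\Bigg(\sum_{F\,:\ D(F)\text{ has a leg}}\frac{c(F)}{r!}\,D(F)\Bigg).
\]
Proposition \ref{prop:eval}(a) computes the sum in time $\tilO(t^{e(k)})$. If the dual graph has bounded treewidth, then so does the graph of $S$, and Proposition \ref{prop:eval}(b) computes the sum in time $\tilO(t)$. Applying $\chi\exp$ and the linear function of (Z3) takes a bounded number of operations on rational numbers with $O(t)$ bits.
\end{proof}

\section{Homology spheres}\label{sec:closed}

Applied to a triangulation of a closed manifold $M$, the construction of Lemma \ref{lem:handle}(a) presents $M\,\#\,\overline M$. That was harmless for knots in $S^3$. For homology spheres it loses information: the Casson invariant, for instance, cancels. We therefore use a larger link that presents $M$ itself. The following is an algorithmic form of the argument of \cite{HT,CT}.

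\begin{prop}\label{prop:surgery}
Given a triangulation of a closed connected oriented $3$-manifold $M$, one can find in polynomial time a diagram of a framed link in $S^3$ on which surgery gives $M$.
\end{prop}

\begin{proof}
Use the notation of Section \ref{sec:heeg}. Given an ordering of the $12t$ edges of the graph $\alpha\cup\beta$, let $\Sigma_0\subset\dots\subset\Sigma_{12t}$ be nested subsurfaces, where $\Sigma_j$ is a regular neighbourhood of all the vertices and the first $j$ edges. The curves $\bigcup_j\partial\Sigma_j$ cut $\Sigma$ into disks, annuli and pairs of pants. So they form a system and define a handlebody.

If the edges of $\alpha$ come first, this system contains parallel copies of all the $\alpha$-curves, and the handlebody is $H_\alpha$. If the edges of $\beta$ come first, it is $H_\beta$. We can pass from one such ordering to the other by $(6t)^2$ exchanges of consecutive edges.

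Consider the exchange of the $j$th and $(j+1)$st edges. It replaces $\Sigma_j$ by a subsurface $\Sigma_j'$, and leaves the other curves $\gamma_0$ of the system unchanged. The region between $\partial\Sigma_{j-1}$ and $\partial\Sigma_{j+1}$ is obtained by attaching two bands to a collar. If all its components are planar, then $\gamma_0$ is already a system, and the handlebody does not change.

Otherwise, the two bands are attached to the same circle with interlaced feet, and they form a twice-holed torus. Choose components $\delta$ of $\partial\Sigma_j$ and $\delta'$ of $\partial\Sigma_j'$ in this torus. After an isotopy they cross exactly once. The old and new handlebodies are $H_{\gamma_0\cup\delta}$ and $H_{\gamma_0\cup\delta'}$.

Both handlebodies are obtained by compressing $\Sigma$ along $\gamma_0$, capping the spheres, and filling the one remaining torus with a solid torus. The meridian of the solid torus is $\delta$ in the first case and $\delta'$ in the second. Pushed into the first solid torus, $\delta'$ is a core, and surgery on it gives the second solid torus. So the new handlebody is obtained from the old one by surgery on a copy of $\delta'$ in a collar of $\Sigma$.

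Using thinner and thinner collars, we obtain $H_\beta$ from $H_\alpha$ by surgery on $O(t^2)$ curves, which lie at different levels of a collar of $\Sigma$. Hence $M=H_\alpha\cup H_\beta$ is obtained from $DH$ by surgery on these curves, and we may push them into $H$. Each curve is found by tracing the boundary of a neighbourhood of a subgraph, and runs at most twice along each edge of $\alpha\cup\beta$.

Finally, embed $H$ and its collar in $\R^3$ as a polyhedron with polynomially many simplices, using boxes, a braid and caps as in Section \ref{sec:main}. Add a $0$-framed circle around each handle outside a spanning tree. By Step 1 of the proof of Theorem \ref{thm:local}, the resulting link presents $M$. Its components, and the parallel curves that give their framings, are polygons with polynomially many sides. A generic projection gives the diagram.
\end{proof}

\noindent\textbf{Version for Homology Spheres.} \textit{The LMO invariant of a rational homology sphere can be computed up to degree $k$, from a triangulation with $t$ tetrahedra, in time $t^{O(k)}$.}

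\begin{proof}
Take the diagram of Proposition \ref{prop:surgery}. Make it connected, and add kinks so that its framing is the blackboard framing. It still has $t^{O(1)}$ crossings. Lemmas \ref{lem:handle}(b) and \ref{lem:size} turn it into a local action of size $t^{O(1)}$.

The numbers $s_\pm$ are found in polynomial time from the linking matrix of any one link $L_\rho$. Theorem \ref{thm:local} and Proposition \ref{prop:eval}(a) then give $Z(M,\emptyset)$ up to degree $k$ in time $t^{O(e(k))}=t^{O(k)}$. The statement in the introduction about finite type invariants follows from Le's theorem.
\end{proof}

\end{document}
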